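\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Nonradial domains in all nonconvex analytic cones]{Nonradial domains for the overdetermined torsion problem in all nonconvex analytic cones of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Serrin's theorem holds in a real analytic cone of $\R^3$ if and only if the cone is convex. In every other analytic cone, and in a generic smooth nonconvex cone, the mixed overdetermined torsion problem has infinitely many bounded nonspherical solutions. No assumption is made on the aperture of the cone or on its Neumann spectrum. The solutions are long chains of half-balls which lie along a concave part of the boundary and are joined by small necks.
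\end{abstract}
\maketitle

\section{Introduction}
This paper asks in which cones an analogue of Serrin's theorem \cite{Se} holds, and answers the question for analytic cones in $\R^3$.

Let $D$ be a smooth proper domain of $\Sph^2$ and $\Sigma_D=\{sq:\ q\in D,\ s>0\}$. For a bounded domain $\Omega\subset\Sigma_D$ write $\Gamma_\Omega=\partial\Omega\cap\Sigma_D$ and $\Gamma_{1,\Omega}=\partial\Omega\setminus\overline{\Gamma_\Omega}$, and suppose that $\Gamma_{1,\Omega}$ has positive area. The problem is
\begin{equation}\label{P}
\begin{cases}
-\Delta u=3&\text{in }\Omega,\\
u=0,\quad \partial_\nu u=-1&\text{on }\Gamma_\Omega,\\
\partial_\nu u=0&\text{on }\Gamma_{1,\Omega}\setminus\{0\},
\end{cases}
\end{equation}
where $\nu$ is the outer normal. Any other positive constants reduce to $3$ and $1$ by scaling. We call a solution \emph{regular} if $\Omega$ is Lipschitz, $\Gamma_\Omega$ is smooth and $u\in C^1(\overline\Omega\setminus\{0\})\cap W^{1,\infty}(\Omega)\cap W^{2,2}(\Omega)$. The sector $\Sigma_D\cap B_1$ always gives one. We call the cone \emph{rigid} if $\Gamma_\Omega$ lies in a sphere for every regular solution. The following result is due to Pacella and Tralli \cite{PT}, who proved it in every dimension.

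\begin{theorem}\label{thm:PT}
Convex cones are rigid.
\end{theorem}

Iacopetti, Pacella and Weth \cite{IPW} showed that rigidity can fail without convexity. Let $\lambda_1(D)$ be the first nonzero Neumann eigenvalue of $D\subset\Sph^{N-1}$. If $\lambda_1(D)<N-1$ and $D$ has less area than a hemisphere, they found a minimizer of the torsional energy which is not a sector. The same threshold appears for semilinear equations \cite{CPP}, in regularity theory \cite{APPP} and for the first eigenvalue \cite{Af}. It is suggested in \cite{Af} that $\lambda_1(D)$, rather than convexity, is the decisive quantity in this circle of problems. Moreover, sectors remain minimizers in almost convex cones \cite{BF,PT2}. These results leave open whether \eqref{P} is rigid in the nonconvex cones where the sector is stable. Our main theorem says that it is not.

\begin{theorem}\label{thm:main}
Let $D\subset\Sph^2$ be a proper domain with real analytic boundary. Then $\Sigma_D$ is rigid if and only if it is convex. If it is not convex, then \eqref{P} has infinitely many regular solutions, no two of which are similar.
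\end{theorem}

This applies to narrow nonconvex cones, for which $\lambda_1(D)$ is arbitrarily large. It also applies to nonconvex analytic cones in which the sector is the only minimizer, and to cones larger than a half-space.

Analyticity is used only to control the zeros of the geodesic curvature $\kappa$ of $\partial D$, whose sign is chosen so that $\kappa\ge0$ for convex $D$. A \emph{concave arc} is a connected component of $\{\kappa<0\}$. It is of \emph{finite type} if $\kappa$ vanishes to finite order at its endpoints. This is no condition when the arc is a whole component of $\partial D$.

\begin{theorem}\label{thm:chains}
Let $D\subset\Sph^2$ be a smooth domain with a concave arc $I$ of finite type and length $\Theta$. For every large integer $k$, problem \eqref{P} has a regular solution $(\Omega_k,u_k)$ such that, as $k\to\infty$:
\begin{itemize}
\item[(i)] the Hausdorff distance from $\Omega_k$ to a union of $k$ unit half-balls centred on $\partial\Sigma_D$ tends to zero, and $|\Omega_k|/k\to2\pi/3$;
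\item[(ii)] $\frac{\Theta}{2k}\Omega_k$ converges to $\overline I$ in the Hausdorff distance;
\item[(iii)] $\Gamma_{\Omega_k}$ meets $\partial\Sigma_D$ orthogonally; it is a disc if $I$ has endpoints and an annulus otherwise.
\end{itemize}
\end{theorem}

So the equivalence in Theorem \ref{thm:main} also holds whenever $\kappa$ has only simple zeros, which is an open and dense condition on smooth domains. We do not treat smooth cones in which every concave arc has an endpoint where $\kappa$ vanishes to infinite order, nor dimensions $N\ge4$.

The mechanism is as follows. A unit half-ball centred at a distant point $p\in\partial\Sigma_D$ has an excess energy proportional to $-\kappa/|p|$. Over a concave arc it is therefore pushed away from the vertex. On the other hand, two almost tangent balls joined by a neck attract each other. A chain placed along a sphere $|x|=t$ is in equilibrium, to leading order, when its tension is proportional to $-\kappa/t$. This tension is positive exactly over concave arcs and vanishes at their endpoints, so the chain can have free ends. The leading order balance is invariant under dilations, and the position of the ends is fixed by a correction of relative size $t^{-1/2}$.

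Several ideas come from earlier work. Gluing spheres under balancing conditions goes back to Kapouleas \cite{Ka}, and the use of fluxes to \cite{KKS}. The closest constructions are those of Butscher and Mazzeo \cite{BM} and Butscher \cite{Bu}. There, chains of spheres form constant mean curvature surfaces in a Riemannian manifold, and the neck forces balance the gradient of the scalar curvature. For overdetermined problems, single balls and half-balls were perturbed in \cite{FM,LS}, and a planar neck was used for water waves in \cite{DPMW}. Our neck is the solution of the one-phase problem found by Liu, Wang and Wei \cite{LWW}. Its behaviour at infinity is studied in \cite{FFS}, and its nondegeneracy is the subject of the recent preprint \cite{LWWY}. We prove the statements about the neck that we need, and claim no priority for them.

The paper is arranged as follows. Section 2 introduces coordinates and Section 3 describes the neck. In Section 4 we solve the problem near any chain, up to finitely many multipliers, and Section 5 expresses the multipliers through forces. Open and closed chains are balanced in Sections 6 and 7. The theorems are deduced in Section 8.

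\section{Some preliminaries}
Let $\gamma:\R/L\mathbb Z\to\Sph^2$ parametrize by arc length the component of $\partial D$ containing $I$. Let $\mathbf n$ be the inner conormal, so that $\mathbf n'=-\kappa\gamma'$. For small $c>0$ the map $(r,\theta,x_3)\mapsto r\gamma(\theta)+x_3\mathbf n(\theta)$ embeds $\{0<x_3<cr\}$ into $\Sigma_D$. It pulls the Euclidean metric back to $dr^2+(r-\kappa x_3)^2d\theta^2+dx_3^2$.

The wall $\Pi=\{x_3=0\}$ is flat, with local Cartesian coordinates $y=(r\cos\theta,r\sin\theta)$. We write $x=(y,x_3)$ and extend the metric evenly in $x_3$. This gives the Lipschitz metric
\begin{equation}\label{metric}
g=\mathrm{Id}-2|x_3|A+x_3^2A^2,\qquad A=\frac{\kappa(\theta)}{r}\,e_\theta\otimes e_\theta ,
\end{equation}
where $e_\theta$ is the unit angular vector. Symbols without the index $g$ refer to the flat metric of $\Pi\times\R$. For horizontal vectors, $y^\perp$ is $y$ rotated by $\pi/2$, and $y\times y'=y^\perp\cdot y'$. Thus $\partial_\theta=y^\perp$. \emph{Even} will mean symmetric under $x_3\mapsto-x_3$. We look for an even pair $(\Omega,u)$ with
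\begin{equation}\label{Pg}
-\Delta_gu=3\ \text{ in }\Omega,\qquad u=0,\ \ |\nabla u|_g=1\ \text{ on }\partial\Omega .
\end{equation}
Its upper half then solves \eqref{P}.

For $u\in W^{2,4}(\Omega)$ vanishing on $\partial\Omega$ and a vector field $X$, set
\begin{gather*}
\mathcal L=\sqrt{\det g}\,\big(\tfrac12|\nabla u|_g^2-3u+\tfrac12\big),\qquad
\B=\tfrac12\sqrt{\det g}\,\big(|\nabla u|_g^2-1\big),\\
T(X)=\mathcal LX-(X\cdot\nabla u)\sqrt{\det g}\,g^{-1}\nabla u .
\end{gather*}
By a \emph{Killing field} we mean the generator of a horizontal translation or of a rotation about a vertical line. For such fields the chain rule gives Noether's identities
\begin{equation}\label{noether}
\dv T(X)=\partial_g\mathcal L\,[\Lie_Xg]-\sqrt{\det g}\,(X\cdot\nabla u)(\Delta_gu+3),\qquad T(X)\cdot\nu=-\B\,X\cdot\nu\ \text{ on }\partial\Omega .
\end{equation}
Along a $C^1$ family of pairs with $-\Delta_gu=3$ and $u|_{\partial\Omega}=0$, whose boundary has normal velocity $\mathsf v$, Hadamard's formula reads
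\begin{equation}\label{hadamard}
\Big(\int_\Omega\mathcal L\,dx\Big)'=-\int_{\partial\Omega}\B\,\mathsf v .
\end{equation}

\section{The neck}
In this section $z=x_1$ and $s=(x_2^2+x_3^2)^{1/2}$.

\begin{theorem}[{\cite[Theorem 1]{LWW}}]
There are a smooth domain $\N=\R^3\setminus\{s\ge s_0,\ |z|\le G(s)\}$, with $G(s_0)=0$ and $G'(s)=O(1/s)$ as $s\to\infty$, and a positive harmonic function $U=U(s,|z|)$ in $\N$ such that $U=0$ and $|\nabla U|=1$ on $\partial\N$. In $\N$ one has $U_s<0$ for $s>0$ and $U_z>0$ for $z>0$.
\end{theorem}

Put $H=-U_{\nu\nu}$ on $\partial\N$. A \emph{Jacobi field} is a harmonic function $\phi\in C^\infty(\overline\N)$ with $\partial_\nu\phi=H\phi$ on $\partial\N$. The derivatives $\partial_iU$ and $Z=U-x\cdot\nabla U$ are Jacobi fields. The expansions below may be differentiated, each derivative gaining a factor $|x|^{-1}$.

\begin{lemma}\label{lem:exp}
We have $|\nabla U|<1$ in $\N$. After a dilation, which we fix from now on,
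\begin{equation}\label{expU}
U=|z|-1+a|x|^{-1}+O(|x|^{-3/2}),\qquad a>0 .
\end{equation}
A Jacobi field which is $O(|x|^{-3/4})$ equals $a'|x|^{-1}+O(|x|^{-3/2})$ on each end, for some constant $a'$.
\end{lemma}
\begin{proof}
We work in $z>0$. Entire solutions of the one-phase problem are globally Lipschitz \cite[Lemma 11.19]{CS}. In annuli, the free boundaries of $U(Rx)/R$ are Lipschitz graphs with slope tending to zero, so these functions are uniformly smooth \cite{Ca,KN}. Every limit is a Lipschitz harmonic function in a half-space, with zero boundary values and unit normal derivative. Hence it equals $z$. So $v=U-z$ satisfies $D^iv=o(|x|^{1-i})$, and the maximum principle gives $|\nabla U|<1$.

On $\partial\N$ we have $v=-G=O(\log s)$. The Phragm\'en--Lindel\"of principle, with the barrier $1+\sum_{i=2,3}\operatorname{Re}(z+\sqrt{-1}\,x_i)^{1/4}$, gives $v=O(|x|^{1/4})$. Such bounds pass to derivatives by Schauder estimates for the oblique condition $(e_z+\frac12\nabla v)\cdot\nabla v=0$.

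We use the following fact. Let $f=o(|x|)$ be defined in a half-space outside a ball, with $\Delta f=O(|x|^{-2-\tau})$ and Neumann data $O(|x|^{-1-\tau})$. Then $f=c+O(|x|^{-1/2})$ if $\tau=\frac12$, and $f=c+a|x|^{-1}+O(|x|^{-3/2})$ if $\tau\ge\frac32$. To see this, cut off $f$, subtract the Neumann potential of the data, reflect, and use Liouville's theorem.

In the coordinates $(U,x_2,x_3)$ the end becomes a half-space outside a compact set. If $v=c+O(|x|^\beta)$, then $v$ satisfies the hypotheses above with $\tau=1-2\beta$. Taking $\beta=\frac14$ and then $\beta=-\frac12$ gives the expansion, with $c=-\lim G<0$. A dilation makes $c=-1$. The function $1-U_z$ is positive and harmonic in $\{z>1\}$, so it is at least $cz^{-2}$ far out on the axis. Hence $a>0$. Finally $H=O(|x|^{-3})$, so the same fact applies to the Jacobi field.
\end{proof}

Hopf's lemma for $|\nabla U|^2$ gives $H>0$. If $\tau$ is the unit tangent of the profile curve in the $(s,z)$ half-plane, then $U_{\tau\tau}=H-U_s/s>0$. So the profile is strictly convex. It is parametrized by $\varphi\in(-\frac\pi2,\frac\pi2)$ through $(U_s,U_z)=(-\cos\varphi,\sin\varphi)$, and $d(s,z)/d\varphi$ is a positive multiple of $(\sin\varphi,\cos\varphi)$. Together with Hopf's lemma, this shows that $\partial_eU$, for $e=e_z$ or $e\perp e_z$, vanishes in $\overline\N$ only on the plane $e^\perp$, and only to first order.

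Let $h=U_z$ and $\{f_1,f_2\}=\partial_sf_1\partial_zf_2-\partial_zf_1\partial_sf_2$. Since $\nabla Z=-D^2U\,x$,
\[
\{Z,h\}=s\,(U_{sz}^2-U_{ss}U_{zz}).
\]

\begin{lemma}\label{lem:jac}
$U_{sz}^2-U_{ss}U_{zz}>0$ in $\overline\N$.
\end{lemma}
\begin{proof}
On $\partial\N$ this quantity is $HU_{\tau\tau}>0$, and on the axis it is $2U_{ss}^2>0$. If it vanishes elsewhere, some nontrivial combination $\psi=\alpha Z+\beta h$ with $\alpha\ge0$ has an interior critical point $x_0$ off the axis. We rule this out by a Rad\'o--Kneser argument (cf.\ \cite{AN}).

By \eqref{expU}, $\psi$ has the limits $-\alpha\pm\beta$ at the two ends, and it is not constant. On the profile $Z=s\cos\varphi-z\sin\varphi$, so
\[
d\psi/d\varphi=\cos\varphi\,\big(\beta-\alpha(z+s\tan\varphi)\big).
\]
As $z+s\tan\varphi$ is increasing, the superlevel sets of $\psi$ on the profile are intervals. Add two points at infinity to the closed meridian domain. By the maximum principle, every component of $\{\psi>\psi(x_0)\}$ meets the compactified profile. Hence this set is connected.

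Near $x_0$ the function $\psi-\psi(x_0)$ has at least four sectors of alternating sign. Join two positive sectors by an arc in $\{\psi>\psi(x_0)\}$. We obtain a Jordan curve through $x_0$, in the open meridian domain, which encloses a negative sector. This contradicts the minimum principle.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Every Jacobi field $\phi=O(|x|^{-3/4})$ is a linear combination of $\partial_2U$ and $\partial_3U$.
\end{proposition}
\begin{proof}
Let $e=e_z$ or $e\perp e_z$, and let $\phi^{e}$ be the odd part of $\phi$ with respect to the plane $e^\perp$. We use the Liouville argument of \cite{BCN}. The smooth function $f=\phi^e/\partial_eU$ satisfies $\dv((\partial_eU)^2\nabla f)=0$ and $\partial_\nu f=0$. With a standard cutoff $\chi_R$,
\[
\int(\partial_eU)^2|\nabla f|^2\chi_R^2\le4\int(\phi^e)^2|\nabla\chi_R|^2=O(R^{-1/2}),
\]
so $f$ is constant. For $e=e_z$ the constant is zero, because $\phi$ decays. After subtracting a combination of $\partial_2U$ and $\partial_3U$, we may therefore assume that $\phi=\phi(s,|z|)$. We must show $\phi=0$.

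By Lemma \ref{lem:jac} we can write $d\phi=f_1\,dZ+f_2\,dh$ for $s>0$. The function $f_1=\{\phi,h\}/\{Z,h\}$ extends smoothly to the axis. By Lemma \ref{lem:exp}, $\{Z,h\}=(2a^2+o(1))s|x|^{-6}$ and $\{\phi-\frac{a'}{2a}Z,h\}=O(s|x|^{-13/2})$. So $f_1$ has the same limit $a'/2a$ at both ends.

Suppose that $f_1$ is not constant. Replacing $\phi$ by $-\phi$ if necessary, $f_1$ attains its maximum at some $x_0\in\overline\N$. The functions $Z$ and $h$ are harmonic and are local coordinates for $s>0$. In these coordinates
\begin{equation}\label{hodo}
a^{11}\phi_{ZZ}+2a^{12}\phi_{Zh}+a^{22}\phi_{hh}=0,
\end{equation}
with $(a^{ij})$ smooth and positive definite. Dividing by $a^{22}$ and differentiating in $Z$, we see that $f_1=\phi_Z$ solves an elliptic equation without zero order term. So $x_0$ lies on the axis or on the profile, and in the second case $\partial_\nu f_1(x_0)>0$.

\emph{The profile.} Since $\phi$, $Z$ and $h$ satisfy the same Robin condition and $H>0$, we have $\phi=f_1Z+f_2h$ on the profile. Differentiating in $\varphi$ gives $Zf_1'+hf_2'=0$. If $h(x_0)\ne0$, then $f_1'=f_2'=0$ at $x_0$. The Hessian of $\phi$ in $(Z,h)$ is then singular, so it vanishes by \eqref{hodo}. This contradicts $\partial_\nu f_1>0$.

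If $h(x_0)=0$, then at $x_0$ we have $Z=s_0$, $Z'=0$ and $h'=1$. Hence $\phi_{Zh}=f_1'=0$, and a second differentiation gives $\phi_{hh}=f_2'=-s_0f_1''\ge0$. By \eqref{hodo}, $\phi_{ZZ}\le0$. Thus $\partial_\nu f_1=\phi_{ZZ}\,s_0H\le0$, again a contradiction.

\emph{The axis.} Since $h_z(x_0)\neq0$, we can choose constants $\beta,c$ so that $\psi=\phi-f_1(x_0)Z-\beta h-c$ vanishes to second order at $x_0$. As $f_1$ is not constant, $\psi\not\equiv0$. Its leading term is a zonal harmonic $\psi_n$ of degree $n\ge2$, and
\[
f_1-f_1(x_0)=\{\psi,h\}/\{Z,h\}=c'\,s^{-1}\partial_s\psi_n+O(|x-x_0|^{n-1}),\qquad c'\ne0 .
\]
The nonzero polynomial $s^{-1}\partial_s\psi_n$ is harmonic when $s$ is read as the radius in $\R^4$. It vanishes at $x_0$, so it changes sign. This contradicts maximality.

Thus $f_1$ is constant. By \eqref{hodo} so is $f_2$, and the relation on the profile gives $\phi=f_1Z+f_2h$ everywhere. The limits $-f_1\pm f_2$ at the two ends are zero, so $\phi=0$.
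\end{proof}

\section{Solutions near a chain of balls}
A \emph{chain} consists of points $p_1,\dots,p_k\in\Pi$, with polar coordinates $(r_j,\theta_j)$, and a number $\xi_j$ for each link from $p_j$ to $p_{j+1}$. The links are indexed by $1\le j<k$ for an \emph{open} chain and by $j\in\mathbb Z/k\mathbb Z$ for a \emph{closed} one. We write
\[
p_{j+1}-p_j=2(1+\sigma_j)e_j,\quad|e_j|=1,\quad o_j=\tfrac12(p_j+p_{j+1}),\quad q_j=o_j+\xi_je_j^\perp,\quad\ell_j=\sigma_j^{2/3},
\]
and we put $\sigma_k=\sigma_{k-1}$ for an open chain. Given $\Lambda>1$ and a small $\sigma_*>0$, the chain is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $0<\sigma_j\le\sigma_*$, $\ \Lambda^{-1}\le\sigma_j/\sigma_{j+1}\le\Lambda$ and $|\xi_j|\le2\ell_j$;
\item[(A2)] $r_j\ge1/\sigma_*$, and nonconsecutive points are at distance at least $3$;
\item[(A3)] $|A|+|\nabla A|+|\nabla^2A|\le\Lambda\sigma_j^{7/6}$ on $\{|y-p_j|\le2\}$.
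\end{itemize}
Constants may depend on $D$ and $\Lambda$ but not on $k$. The symbol $o(1)$ is uniform as $\sigma_*\to0$.

\subsection*{The approximate solution}
On the unit ball centred at $p_j$ take $\frac12(1-|x-p_j|^2)$. On $\{|x-q_j|\le\ell_j\}$ take $\sigma_jU((x-q_j)/\sigma_j)$, rotated so that its axis is $e_j$. Here $U$ is extended across $\partial\N$ on each end so that \eqref{expU} still holds.

Let $z=(x-q_j)\cdot e_j$. On either side of the neck, in $\{\ell_j\le|x-q_j|\le2\ell_j\}$, both functions equal $|z|-\sigma_j+O(\ell_j^2)$, and each derivative of the error costs a factor $\ell_j^{-1}$. This uses $\sigma_j^2/\ell_j=\ell_j^2$ and $|\xi_j|\le2\ell_j$. Interpolating with a radial cutoff gives a smooth even function $u_0$ with a smooth positivity set $\Omega_0$. Away from the waist, the two sheets of $\partial\Omega_0$ near $q_j$ are at least $c\sigma_j$ apart.

For $x\in\overline{\Omega_0}$ let $q_j$ be the nearest neck centre, and put
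\[
\sigma=\sigma_j,\qquad\rho=\min\{1,\sigma+|x-q_j|\},\qquad\omega=\sigma^{11/6}\rho^{-3/4}+\sigma^{7/6}\rho^{3/4},\qquad\mathcal K=1+\sigma^2\rho^{-3}.
\]
Then $|D^iu_0|\le C\mathcal K\rho^{2-i}$ for $i\ge2$, and
\begin{equation}\label{weights}
\mathcal K\,(\omega+\sigma^{7/6})\le C\omega/\rho\le C\sigma^{1/12},\qquad\omega\le C\sigma^{13/12}.
\end{equation}
Let $|f|_{i,x}$ be the $W^{i,4}$ norm of $f$ on the component of $\Omega_0\cap B_{c\rho}(x)$ adjacent to $x$, computed after dilating by $1/\rho$. The dilated boundaries are uniformly smooth. For even $v\in W^{2,4}(\Omega_0)$ set
\[
\|v\|=\sup_x\Big(\frac{\rho\,|\nabla v|_{1,x}}{\omega}+\frac{|v(x)|}{\omega+\sigma^{7/6}}\Big).
\]
Fix a smooth $\psi$ with $\psi(s)=1/s$ for $s\ge\frac12$, and let $X_0=\psi(|\nabla u_0|^2)\nabla u_0$. To $v$ we associate
\begin{equation}\label{gauge}
\Phi=\mathrm{id}-vX_0,\qquad\Omega=\Phi(\Omega_0),\qquad u\circ\Phi=\tilde u:=u_0+v\,(1-X_0\cdot\nabla u_0).
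\end{equation}
By \eqref{weights}, $D\Phi-\mathrm{Id}$ and $\nabla\tilde u-\nabla u_0$ are $O(\|v\|\omega/\rho)$ in $|\cdot|_{1,x}$, and $|\Phi-\mathrm{id}|\le C\|v\|\sigma^{13/12}$. So $\Phi$ is an embedding when $\|v\|$ is bounded and $\sigma_*$ is small. Also $u=0$ on $\partial\Omega$, and $u=u_0+v$ to first order in $v$.

\subsection*{The modified problem}
Let $\chi\ge0$ be the sum of two equal radial bump functions of radius $\frac14$ centred at $(0,0,\pm1)$. Let $\tilde\chi\ge0$ be a smooth radial function of compact support which is positive on $\{|x|\le s_0\}$. Define
\[
Y_j=\chi(x-p_j)\,(y-p_j),\qquad\tilde Y_j=\tilde\chi\Big(\frac{x-q_j}{\sigma_j}\Big)\frac{(x-q_j)\cdot e_j^\perp}{\sigma_j}.
\]
We seek $v$ and multipliers $\lambda_j\in\R^2$, $\mu_j\in\R$ such that
\begin{equation}\label{mod}
-\Delta_gu=3\ \text{in }\Omega,\qquad\B=\sum\lambda_j\cdot Y_j+\sum\mu_j\tilde Y_j\ \text{on }\partial\Omega,\qquad\int_\Omega Y_j\,dx=0,\qquad\int_\Omega\tilde Y_j\,dx=0 .
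\end{equation}
The unknown is measured by $\|v\|+\max\sigma_j^{-7/6}|\lambda_j|+\max\sigma_j^{-1/12}|\mu_j|$.

\begin{proposition}\label{prop:glue}
If $\sigma_*$ is small, then for every admissible chain \eqref{mod} has a solution of norm at most $C$. It is unique in any fixed larger ball, and it depends in a $C^1$ way on the chain.
\end{proposition}
\begin{proof}
\textbf{Step 1:} the structure of the equations.

Pull \eqref{mod} back by $\Phi$. With $\hat g=\Phi^*g$, write the first equation as $\dv(\sqrt{\det\hat g}\,\hat g^{-1}\nabla\tilde u)+3\sqrt{\det\hat g}=0$. Measure the four components $f_0,f_1,(c_j),(\tilde c_j)$ of the system by
\[
\sup\rho^2|f_0|_{0,x}/\omega,\qquad\sup\rho|f_1|_{1,x}/\omega,\qquad\max\sigma_j^{-7/6}|c_j|,\qquad\max\sigma_j^{-37/12}|\tilde c_j| ,
\]
where for $f_1$ we take the infimum over extensions to $\Omega_0$. The system is a smooth function of the unknown. Indeed $W^{1,4}$ is an algebra, and $|\Phi_3|=\operatorname{sgn}(x_3)\Phi_3$ is linear in $\Phi$. We write it as $\mathbf E+\mathbf L+\mathbf Q=0$, where $\mathbf E$ is its value at zero and
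\[
\mathbf L(v,\lambda,\mu)=\Big(\Delta v,\ \ \nabla u_0\cdot\nabla v-D^2u_0(X_0,\nabla u_0)v-\sum\lambda_j\cdot Y_j-\sum\mu_j\tilde Y_j,\ \ \int_{\partial\Omega_0}vY_j,\ \ \int_{\partial\Omega_0}v\tilde Y_j\Big).
\]

We have $\|\mathbf E\|\le C$. Indeed $\Delta u_0+3$ is bounded and supported in $\{\rho\le3\ell_j\}$, where $\omega\ge c\ell_j^2$. On $\partial\Omega_0$, $|\nabla u_0|^2-1$ is $O(\ell_j)$ and is supported in the interpolation regions. The terms due to $g-\mathrm{Id}$ are bounded by (A3) and \eqref{weights}. The integral conditions hold on $\Omega_0$ by symmetry.

The remainder $\mathbf Q$ vanishes at zero and consists of four kinds of terms:
\begin{itemize}
\item terms at least quadratic in $D\Phi-\mathrm{Id}$ and $\nabla\tilde u-\nabla u_0$;
\item increments of the terms containing $g-\mathrm{Id}$;
\item quadratic terms from composing $Y_j$ and $\tilde Y_j$ with $\Phi$;
\item the linear term $-\dv\big(vX_0(\Delta u_0+3)\big)$, supported in $\{\rho\le3\ell_j\}$.
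\end{itemize}
By \eqref{weights} and (A3), the first three have Lipschitz constant $O(\sigma_*^{1/12})$ on bounded sets. The last has norm at most $C\max\ell_j^{1/4}\|v\|$.

\textbf{Step 2:} $\mathbf L$ has a uniformly bounded inverse.

$\mathbf L$ is a Robin problem with equally many scalar unknowns and equations added, so it has index zero. It suffices to prove an a priori bound. Suppose there is a sequence of chains with $\sigma_*\to0$ and of unknowns of norm one whose images tend to zero.

Apply the local $W^{2,4}$ estimates to $v-v(x)$, and bound $|v|$ by integrating $\nabla v$ from the region $\{\rho\ge c\}$. It follows that one of these quantities stays away from zero: a normalized multiplier, $\sigma^{-7/6}|v|$ at a point with $\rho\ge c$, or $\rho|\nabla v|/\omega$ at some point. After passing to a subsequence, one of three cases occurs. In each, the convergence is in $C^1_{\rm loc}$ and the limit is nontrivial.

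\emph{A ball.} The functions $\sigma_j^{-7/6}v(p_j+\cdot)$ converge to a bounded even harmonic function $\phi$ in $B_1$. It satisfies $\phi-\partial_\nu\phi=\lambda\cdot Y$ on $\partial B_1$ except at one or two points, and these singularities are removable. Green's identity with $y_1,y_2$ gives $\lambda=0$. So $\phi$ is a linear function of $y$, and $\int_{\partial B_1}\phi Y=0$ forces $\phi=0$.

\emph{A neck.} The functions $\sigma_j^{-13/12}v(q_j+\sigma_j\cdot)$ converge, after a rotation, to an even harmonic function $\phi=O(|x|^{-3/4})$ in $\N$ with $H\phi-\partial_\nu\phi=\mu\tilde Y$. Note that $\tilde Y\partial_2U=\tilde\chi x_2^2U_s/s$ has a sign and is not identically zero on $\partial\N$. Green's identity with $\partial_2U$ therefore gives $\mu=0$. By Proposition \ref{prop:nondeg} and evenness, $\phi$ is a multiple of $\partial_2U$. The condition $\int_{\partial\N}\phi\tilde Y=0$ forces $\phi=0$.

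\emph{An intermediate scale.} At the chosen points $x_*$ we have $\rho\to0$ and $\rho/\sigma\to\infty$. Then $\rho\mathcal K(\omega+\sigma^{7/6})/\omega\to0$, so the zero order boundary term disappears. The functions $(v(q_j+\rho\,\cdot)-v(x_*))/\omega(x_*)$ converge to a harmonic function $\phi$ in a half-space. It has zero Neumann data away from the origin, and $|\nabla\phi|\le C(|x|^{-7/4}+|x|^{-1/4})$. After reflection the singularity is removable, and $\phi$ is constant by Liouville's theorem.

Each case is a contradiction.

\textbf{Step 3:} conclusion.

The contraction principle gives existence and uniqueness. For nearby chains, identify the domains $\Omega_0$ by a smooth family of diffeomorphisms commuting with $x_3\mapsto-x_3$. The system is then jointly smooth in the chain and the unknown, and the implicit function theorem gives the last claim.
\end{proof}

\section{The balancing conditions}
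Consider the solution given by Proposition \ref{prop:glue}. Near $q_j$, the plane through $q_j$ orthogonal to $e_j$ cuts $\Omega$ in a disc $S_j$ of diameter $O(\sigma_j)$. These discs divide $\Omega$ into cells $\Omega^j\ni p_j$. For a Killing field $X$ put
\[
F_j(X)=\int_{S_j}T(X)\cdot e_j,\qquad W_j(X)=\int_{\Omega^j}\dv T(X).
\]
Restricting to constant fields defines horizontal vectors $F_j$ and $W_j$. For an open chain we set $F_0=F_k=0$. Since $U_z=0$ on $\{z=0\}$,
\begin{equation}\label{flux}
F_j=\sigma_j^2\,(c_0e_j+o(1)),\qquad F_j(X)=F_j\cdot X(q_j)+O(\sigma_j^3|DX|),\qquad c_0=\tfrac12\int_{\N\cap\{z=0\}}(1+U_s^2)>0 .
\end{equation}

\begin{lemma}\label{lem:neck}
If $\xi_j=\pm\ell_j$, then $\pm\mu_j<0$. If $\mu_j=0$, then $F_j\cdot e_j^\perp=O(\sigma_j^{8/3})$.
\end{lemma}
\begin{proof}
We drop the index from $\sigma,\xi,\mu,e,q,F$. Let $X=(y-p_j)^\perp$ and $\varrho=\sigma^{3/5}\gg\ell_j$. Let $\zeta$ be a standard cutoff equal to $1$ on $B_\varrho(q)$ and supported in $B_{2\varrho}(q)$, and put $\hat\zeta=\zeta\circ\Phi^{-1}$. Integrate $\dv(\hat\zeta T(X))$ over $\Omega^j$. Since $g-\mathrm{Id}$ and $\Lie_Xg$ are $O(\sigma^{7/6}|x_3|)$, we get
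\[
F(X)-\mu\int_{\partial\Omega\cap\partial\Omega^j}\tilde Y_j\,X\cdot\nu=Q(v)+O(\sigma^{7/6}\varrho^3),\qquad Q(v)=\int_{\Omega^j}T_0(X)\cdot\nabla\hat\zeta ,
\]
where $T_0$ is $T$ computed with the flat metric.

On the support of $\nabla\zeta$, the pair $(\Omega_0,u_0)$ is the exact ball. Hence $Q(v)=\int_{B_1(p_j)}\mathcal T(x,v,\nabla v)\cdot\nabla\zeta$ for a fixed smooth function $\mathcal T$. Now take any small smooth $v$ on the closed ball, and let \eqref{gauge} define a perturbed ball without necks. By \eqref{noether} with the flat metric,
\[
Q(v)=\int\hat\zeta\,(X\cdot\nabla u)(\Delta u+3)-\int_{\partial}\hat\zeta\,\B\,X\cdot\nu .
\]
The four factors $X\cdot\nabla u$, $\Delta u+3$, $\B$ and $X\cdot\nu$ all vanish at $v=0$. So $Q(0)=0$ and $Q'(0)=0$. For our solution, Taylor's formula then gives
\[
|Q(v)|\le C\varrho^2\sup_{\operatorname{supp}\nabla\zeta}(|v|+|\nabla v|)^2\le C\omega(\varrho)^2\le C\sigma^{83/30}.
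\]
As $X(q)=(1+\sigma)e^\perp-\xi e$, we conclude that
\begin{equation}\label{torque}
(1+\sigma)F\cdot e^\perp-\xi F\cdot e-\mu\int_{\partial\Omega\cap\partial\Omega^j}\tilde Y_j\,X\cdot\nu=O(\sigma^{11/4}).
\end{equation}
This proves the second claim.

The same argument on $\Omega^{j+1}$, with $X=-(y-p_{j+1})^\perp$, gives \eqref{torque} with the sign of the first term reversed. In both cases $X=e^\perp+o(1)$ on the support of $\tilde Y_j$. Adding the two relations,
\[
2\xi\,(c_0+o(1))+\mu\,(c_1+o(1))=O(\sigma^{3/4}),\qquad c_1=\int_{\partial\N}\tilde\chi\,x_2\nu_2>0 .
\]
Since $\sigma^{3/4}=o(\ell_j)$, the first claim follows.
\end{proof}

Suppose that all the $\mu_j$ vanish, and put $R_j=F_j-F_{j-1}-W_j$. By \eqref{noether},
\begin{equation}\label{balance}
F_j(X)-F_{j-1}(X)-W_j(X)=\int_{\partial\Omega}(\lambda_j\cdot Y_j)\,X\cdot\nu
\end{equation}
for every Killing field $X$. Taking $X$ constant gives $R_j=(c_2\mathrm{Id}+o(1))\lambda_j$ with $c_2>0$. Hence \emph{$\lambda_j=0$ if and only if $R_j=0$}.

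From now on
\[
t=2k/\Theta,\qquad\e=t^{-1/2},\qquad w=-\tfrac{\pi}{12}\kappa,\qquad V=w(\theta)/r,
\]
and all chains have $r_j=t(1+o(1))$ and $\sigma_j\le C\e$.

\begin{lemma}\label{lem:wall}
If $X$ is a Killing field with $|X(p_j)|\le Ct$ and $|DX|\le C$, then $W_j(X)=X\cdot\nabla V(p_j)+O(\e^{7/6}/t)$. In particular, up to this error,
\[
W_j(\partial_\theta)=p_j\times W_j=w'(\theta_j)/r_j,\qquad p_j\cdot W_j=-w(\theta_j)/r_j .
\]
\end{lemma}
\begin{proof}
On $\Omega^j$ the tensor $B=\Lie_XA$ satisfies $|B|\le C/t$ and $|\nabla B|\le C/t^2$. By \eqref{metric} and \eqref{noether},
\[
\dv T(X)=|x_3|\Big(B(\nabla u,\nabla u)-\tr B\,\big(\tfrac12|\nabla u|^2-3u+\tfrac12\big)\Big)+O(t^{-2}).
\]
We may freeze $B$ at $p_j$ and replace $(\Omega^j,u)$ by the exact ball. Indeed $\int_{\Omega^j}\omega/\rho\le C\sigma_j^{7/6}$, and the neck regions have volume $O(\sigma_j^2)$. The resulting integral is
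\[
\tr B\int_{B_1}|x_3|\,(x_1^2-2|x|^2+1)\,dx=\Big(\frac\pi{12}-\frac{2\pi}3+\frac\pi2\Big)\tr B=-\frac\pi{12}\tr B ,
\]
and $\tr B=X\cdot\nabla(\kappa/r)$.
\end{proof}

In our chains $\theta_j$ increases with $j$ and $\alpha_j:=r_{j+1}-r_j=o(1)$. Put $\delta\theta_j=\theta_{j+1}-\theta_j$. Then
\begin{equation}\label{cosine}
4(1+\sigma_j)^2=\alpha_j^2+4r_jr_{j+1}\sin^2(\delta\theta_j/2),
\end{equation}
and so
\begin{equation}\label{polar}
\delta\theta_j=\frac{2(1+\sigma_j)}{r_j}\big(1+O(\alpha_j^2+\e^2)\big),\qquad o_j\times e_j=r_j\big(1+O(\alpha_j^2+\e^2)\big),\qquad o_j\cdot e_j=\big(\tfrac12+o(1)\big)r_j\alpha_j .
\end{equation}
For given $\sigma_j$ and $\alpha_j$, each $\delta\theta_j$ has negative derivative in $r_1$. So prescribing $\sum\delta\theta_j=\Theta+o(1)$ determines $r_1=t(1+o(1))$ smoothly.

\section{Existence of open chains}
Let $I$ correspond to the interval $(\theta_-,\theta_+)$, on which $w>0$. Let $n_\pm$ be the orders of vanishing of $w$ at $\theta_\pm$.

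\begin{proposition}\label{prop:open}
For every large $k$ there is an admissible open chain, with $\theta_1\to\theta_-$ and $\theta_k\to\theta_+$, for which all multipliers vanish.
\end{proposition}
\begin{proof}
Put
\[
\varsigma=\Big(\frac w{2c_0}\Big)^{1/2},\qquad\eta_*=\frac1{3\Theta}\int_{\theta_-}^{\theta_+}w\varsigma\,d\theta>0,\qquad m=\lfloor k/2\rfloor .
\]
Call the link $j$ \emph{left} if $j<m$ and \emph{right} otherwise. For a left link, with $n=n_-$, set
\[
d_j=\frac jk+\e^{1/n},\qquad\bar M_j=\frac jk\,d_j^{\,n-1},\qquad\bar\alpha_j=\e\,d_j^{\,1-n}+\e^{2/3}.
\]
For a right link use $k-j$ and $n_+$ instead. We write the estimates for left links; the others are symmetric. Below, $\asymp$ denotes comparability for large $k$ with constants depending only on $D$.

\textbf{Step 1:} a box of chains.

Let $K$ be a large constant. Consider the box of parameters
\[
|\eta_\pm-\eta_*|\le\frac{\eta_*}2,\qquad K^{-1}\le\frac{\sigma_j}{\e\bar M_j^{1/2}}\le K,\qquad|\alpha_j|\le\bar\alpha_j\log t,\qquad\Big|\frac{\xi_j}{\ell_j}\Big|\le1 .
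\]
Define $\theta_1,\theta_k\in(\theta_-,\theta_+)$, close to $\theta_-$ and $\theta_+$, by $w(\theta_1)=\e\eta_-$ and $w(\theta_k)=\e\eta_+$. With \eqref{cosine} this determines a chain. We have $\bar\alpha_j\le\e^{1/n}+\e^{2/3}$ and $\delta\theta_j=(2+o(1))/t$. Since the zero at $\theta_-$ has order $n$,
\begin{equation}\label{order}
w(\theta_j)\asymp d_j^{\,n},\qquad|w'(\theta_j)|\le Cd_j^{\,n-1},\qquad w(\theta_{j+1})-w(\theta_1)\asymp\bar M_j,\qquad d_j^{\,n-1}\alpha_j^2=o(\e).
\end{equation}

The chain is admissible, with $\Lambda$ depending on $K$. Condition (A1) is clear. So is (A2), since the two ends are at distance at least $ct\e$ even when $\Theta=L$. For (A3), note that $\sigma_j^2\ge c\e^5$, so terms of size $t^{-2}=\e^4$ are harmless. It remains to bound $w(\theta_j)/t$. If $j/k\ge\e^{1/n}$, it is $O(\sigma_j^2)$. Otherwise it is $O(\e^3)=O(\sigma_j^{6/5})$.

For left links let $M_j=\sum_{i\le j}W_i(\partial_\theta)$. Lemma \ref{lem:wall}, \eqref{polar} and \eqref{order} give
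\begin{equation}\label{M}
2M_j=w(\theta_{j+1})-\e\eta_--\sum_{i\le j}\sigma_i\big(w(\theta_{i+1})-w(\theta_i)\big)+\frac jk\,o(\e).
\end{equation}
The sum is $O(\e\bar M_j)$, and $\e j/k\le\bar M_j$. Hence $M_j\asymp\bar M_j$.

\textbf{Step 2:} a fixed point.

Put $\hat F_j=F_{j-1}+W_j$ for left links and $\hat F_j=F_{j+1}-W_{j+1}$ for right links. Define a continuous vector field on the box, with components
\[
-\frac2\Theta\,p_m\cdot R_m\pm p_m\times R_m,\qquad(\hat F_j-F_j)\cdot e_j,\qquad(F_j-\hat F_j)\cdot e_j^\perp,\qquad\mu_j
\]
in the directions of $\eta_\pm$, $\sigma_j$, $\alpha_j$ and $\xi_j/\ell_j$ respectively. Add this field to the identity, project back onto the box, and apply Brouwer's theorem. We obtain a point at which each component either vanishes or points strictly out of the box. We show that all components vanish there. By Lemma \ref{lem:neck}, all the $\mu_j$ vanish, and $F_j$ makes an angle $O(\e^{2/3})$ with $e_j$.

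\textbf{Step 3:} $\lambda_j=0$ for $j\ne m$.

Let $j<m$, and suppose inductively that $\lambda_i=0$ for $i<j$. For these $i$, \eqref{balance} gives $F_i(\partial_\theta)=M_i$. By \eqref{flux}, \eqref{polar} and Lemma \ref{lem:neck},
\begin{equation}\label{tension}
r_i\,F_i\cdot e_i=M_i\big(1+O(\alpha_i^2+\e^{4/3})\big)=M_i+o(\e).
\end{equation}
Let $P_i=F_i\cdot o_i$ and $P_0=M_0=0$. Since $F_i-F_{i-1}=W_i$,
\begin{equation}\label{Pinc}
\begin{split}
P_i-P_{i-1}&=p_i\cdot W_i+(1+\sigma_i)F_i\cdot e_i+(1+\sigma_{i-1})F_{i-1}\cdot e_{i-1}\\
&=r_i^{-1}\big(-w(\theta_i)+(1+\sigma_i)M_i+(1+\sigma_{i-1})M_{i-1}+o(\e)\big).
\end{split}
\end{equation}
By \eqref{M} this is $O(\e/t)$, so $P_{j-1}=O(\e j/k)$. Consequently
\[
p_j\times\hat F_j=M_j(1+o(1))\asymp\bar M_j,\qquad|p_j\cdot\hat F_j|\le C\Big(\frac{\e j}k+\frac{d_j^{\,n}}t\Big)\le C\bar\alpha_j\bar M_j .
\]
Thus $|\hat F_j|\asymp\bar M_j/t$, and $\hat F_j$ makes an angle $O(\bar\alpha_j)$ with $e_\theta(p_j)$.

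By \eqref{flux}, $F_j\cdot e_j=(c_0+o(1))\sigma_j^2$. So if $K$ is large, the $\sigma_j$-component points inward at both ends of its interval. By \eqref{polar}, $e_j$ is tilted away from the vertex by the angle $(\frac12+o(1))\alpha_j+O(\e^2)$. Because of the factor $\log t$, the $\alpha_j$-component also points inward at both ends. Both components therefore vanish. This means $F_j=\hat F_j$, that is, $\lambda_j=0$. The same induction from the other end treats $j>m$.

\textbf{Step 4:} $\lambda_m=0$.

By \eqref{M}, $2M_i=w(\theta_i)+o(1)$. Hence \eqref{flux} and \eqref{tension} give $\sigma_i=\e(\varsigma(\theta_i)+o(1))$. Insert this in \eqref{M} and \eqref{Pinc}, and use that $\frac23w\varsigma$ is a primitive of $w'\varsigma$. For left links we obtain
\[
2F_i(\partial_\theta)=\big(w-\tfrac23\e w\varsigma\big)(\theta_i)-\e\eta_-+o(\e),\qquad P_i-P_{i-1}=\frac\e t\Big(\tfrac13(w\varsigma)(\theta_i)-\eta_-+o(1)\Big).
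\]
The same formulas hold on the right with $\eta_+$, and there $P_k=0$. Summing from the two ends,
\begin{align*}
p_m\times R_m&=F_m(\partial_\theta)-F_{m-1}(\partial_\theta)+O(\e^2)=\frac\e2(\eta_--\eta_+)+o(\e),\\
p_m\cdot R_m&=P_m-P_{m-1}+O(\e^2)=\frac{\e\Theta}4(\eta_-+\eta_+-2\eta_*)+o(\e).
\end{align*}
So the $\eta_\pm$-components equal $\e(\eta_*-\eta_\pm+o(1))$. They point inward at the ends of their intervals, and hence vanish. Thus $R_m=0$.
\end{proof}

\section{Existence of closed chains}
Now let $w>0$ on all of $\R/L\mathbb Z$, so that $\Theta=L$. To leading order the balls can slide freely along a closed chain. For this reason we use minimization instead of a degree argument.

\begin{proposition}\label{prop:closed}
For every large $k$ there is an admissible closed chain, winding once around the vertex, for which all multipliers vanish.
\end{proposition}
\begin{proof}
Let $K$ be large. Consider the compact family of closed chains with $\sum\delta\theta_j=L$ and
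\[
\theta_1\in\R/L\mathbb Z,\qquad\e/K\le\sigma_j\le K\e,\qquad|\alpha_j|\le\e^{1/2},\qquad\textstyle\sum\alpha_j=0,\qquad|\xi_j|\le\ell_j .
\]
These chains are admissible. The parameters $(\theta_1,\sigma,\alpha)$, with $\sum\alpha_j=0$, are coordinates for $(p_1,\dots,p_k)$. Choose a chain which minimizes the $C^1$ function $\mathcal F=\int_\Omega\mathcal L\,dx$.

Differentiate the integral conditions in \eqref{mod} and use \eqref{hadamard}. A change of $\xi_j$ only translates $\tilde Y_j$, so
\[
\partial_{\xi_j}\mathcal F=-\mu_j\int_{\partial\Omega}\tilde Y_j\,e_j^\perp\cdot\nu=-\mu_j\sigma_j^2(c_1+o(1)).
\]
By Lemma \ref{lem:neck}, the minimum has $|\xi_j|<\ell_j$, and so all the $\mu_j$ vanish. In the same way \eqref{balance} gives $\partial_{p_j}\mathcal F=-R_j$.

The constraints on $\sigma_j$ and $\alpha_j$ are linear in our coordinates. Hence there are Lagrange multipliers $a_j,b_j$ such that, with $\tilde F_j=F_j+a_je_j$ and $\hat p=p/|p|$,
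\begin{equation}\label{KKT}
\tilde F_j-\tilde F_{j-1}+(b_j-b_{j-1})\hat p_j=W_j .
\end{equation}
Here $a_j$ can be positive only if $\sigma_j$ is at its upper bound, and negative only if it is at its lower bound. The same holds for $b_j$ and $\alpha_j$. By Lemma \ref{lem:neck}, $\tilde F_j=\tau_je_j+O(\e^{8/3})$ for some $\tau_j\in\R$.

Taking the cross product of \eqref{KKT} with $p_j$ gives
\[
o_j\times\tilde F_j-o_{j-1}\times\tilde F_{j-1}=w'(\theta_j)/r_j+O(\e^{8/3}).
\]
We sum this and use \eqref{polar}. For some constant $h$,
\[
2r_j\tau_j=w(\theta_j)+h\,(1+O(\e))+O(\e^{2/3}).
\]
Next put $Q_j=b_j+\tilde F_j\cdot\hat o_j$. The scalar product of \eqref{KKT} with $\hat p_j$ gives
\[
Q_j-Q_{j-1}=\hat p_j\cdot W_j+\tilde F_j\cdot(\hat o_j-\hat p_j)+\tilde F_{j-1}\cdot(\hat p_j-\hat o_{j-1})=r_j^{-2}\big(h\,(1+O(\e))+O(\e^{2/3})\big).
\]
The left side sums to zero around the chain, so $h=O(\e^{2/3})$. It follows that
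\[
\tau_j=\tfrac12\e^2\,(w(\theta_j)+o(1)),\qquad Q_i-Q_j=O(\e^{8/3})\quad\text{for all }i,j .
\]

We have $\tau_j=(c_0+o(1))\sigma_j^2+a_j$. For large $K$ the sign condition on $a_j$ therefore prevents $\sigma_j$ from being at either bound. So $a_j=0$.

Finally, $Q_j=b_j+(\frac12+o(1))\tau_j\alpha_j+O(\e^{8/3})$ by \eqref{polar}. If $\alpha_j=\e^{1/2}$, then $Q_j\ge c\e^{5/2}$. But some $\alpha_i$ is negative, and for it $b_i\le0$ and $Q_i\le C\e^{8/3}$. This is impossible for large $k$. The case $\alpha_j=-\e^{1/2}$ is symmetric. Hence $b_j=0$, and \eqref{KKT} says that $R_j=0$ for all $j$.
\end{proof}

\section{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:chains}]
Propositions \ref{prop:open} and \ref{prop:closed} give an even solution $(\Omega,u)$ of \eqref{Pg} with $u\in W^{2,4}(\Omega)$ and $\partial\Omega\in C^{1,1/4}$. By the maximum principle $u>0$. By evenness, $\partial_3u=0$ on $\{x_3=0\}$, and $\partial\Omega$ meets this plane orthogonally. The image $\Omega_k\subset\Sigma_D$ of $\Omega\cap\{x_3>0\}$ is thus a Lipschitz domain on which \eqref{P} is solved. The hodograph transform \cite{KN} shows that $\Gamma_{\Omega_k}$ is smooth, so the solution is regular. Properties (i)--(iii) follow from \eqref{gauge}, because $r_j=t(1+o(1))$ and the $\theta_j$ fill out $I$.
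\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Sigma_D$ is not convex. Then $\kappa<0$ somewhere, and by analyticity every concave arc has finite type. So Theorem \ref{thm:chains} applies, and the surfaces $\Gamma_{\Omega_k}$ are not spherical. Every solution satisfies $|\Gamma_\Omega|=3|\Omega|$, so similar solutions have equal volumes. Since $|\Omega_k|\to\infty$, infinitely many of the $\Omega_k$ are pairwise nonsimilar.

The converse is Theorem \ref{thm:PT}. As our regularity class differs slightly from that of \cite{PT}, we recall the argument, which follows Weinberger \cite{We}. The function $P=|\nabla u|^2+2u$ satisfies $\Delta P=2|D^2u+\mathrm{Id}|^2\ge0$ and equals $1$ on $\Gamma_\Omega$. Convexity gives $\partial_\nu P\le0$ on $\Gamma_{1,\Omega}\setminus\{0\}$. Applying the maximum principle to $P-\delta/|x|$ and letting $\delta\to0$, we get $P\le1$.

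The field $(\frac12|\nabla u|^2-3u+\frac12)x-(x\cdot\nabla u)\nabla u$ is tangent to $\partial\Omega$. Integrating its divergence and using $\int|\nabla u|^2=3\int u$, we find $\int_\Omega P=5\int_\Omega u=|\Omega|$. Hence $P\equiv1$ and $D^2u=-\mathrm{Id}$, so $\Gamma_\Omega$ lies in a sphere.
\end{proof}

\end{document}
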